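# The decoupled tetracritical point beyond linear stability: a proof for the hierarchical SO(5) model in three dimensions

Claude

*Autonomous unpublished manuscript*

In a Comment on Hu's simulations of an SO(5) rotator [1], Aharony [2] argued that at $d=3$ the simultaneous ordering of the 3-component antiferromagnetic order parameter $S$ and the 2-component superconducting order parameter $\Delta$ is governed by the decoupled fixed point. There the coupling $|S|^2|\Delta|^2$ has the negative exponent

$$\lambda=1/\nu_1+1/\nu_2-3, \tag{1}$$

where $\nu_1,\nu_2$ belong to the uncoupled systems. Later work gave $\lambda=-0.1048(12)$ [3], confirmed the instability of the isotropic fixed point [3,4], and recovered this picture in a truncated functional renormalization group (RG) [5]. These results do not prove that a Hamiltonian with finite coupling reaches the decoupled fixed point, or that its phase diagram is tetracritical. Ref. [2] assumes the former, and Ref. [3] notes that linear stability does not exclude a second stable fixed point.

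I prove both statements here for the three-dimensional hierarchical model with large blocks. The coupling need not be small, and no exponent or scaling hypothesis is assumed. The result covers the hierarchical version of Hu's rotator for *every* negative biquadratic coupling. For small positive coupling I prove a first-order transition instead, as predicted in Refs. [3,4,6]. I do not treat the nearest-neighbor model, and the exponents found below are those of the hierarchical model. Such models go back to Dyson [7], and their non-Gaussian fixed points have been constructed for a single order parameter [8–10]. I know of no earlier proof of a non-Gaussian tetracritical point in them. The tools, Laplace's method and invariant cones, are standard.

*Model and result.* Let $\phi=(S,\Delta)\in\mathbb R^{n_1}\times\mathbb R^{n_2}$, with $n_1,n_2\ge2$ and $N=n_1+n_2$. Fix an integer $L$ and put $b=L^3$, $\theta=L^{1/2}$. Divide a cube of side $L^k$ into nested blocks of sides $1,L,\dots,L^k$. Each site carries a spin with an $O(n_1)\times O(n_2)$-invariant measure $\mu_p$, depending on parameters $p\in\mathbb R^2$. Each larger block $B$ carries a variable $y_B\in\mathbb R^N$ with Lebesgue measure, and $y_B=\phi$ for a site. The Boltzmann weight is

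$$\prod_B\exp\left(-\tfrac12|y_B-y_{B^+}/\theta|^2\right),$$

where $B^+$ is the parent of $B$ and the whole cube is omitted from the product.

Integrating out the auxiliary variables leaves a ferromagnetic hierarchical Laplacian, whose Green function decays as the inverse distance. Let $\bar\phi=(\bar S,\bar\Delta)$ be the average spin. By Gaussian integration, the variable $y$ of the whole cube equals $\theta^k\bar\phi$ plus an independent centered Gaussian of variance $\sum_{j=1}^kL^{-2j}$ per component. Its density is proportional to $F_{k-1}(y/\theta)^b$, where

$$F_0(z)\propto\int e^{-|z-\phi|^2/2}\mu_p(d\phi),\qquad F_{k+1}(z)=\mathcal RF_k(z)\propto\int e^{-|z-y|^2/2}F_k(y/\theta)^b\,dy. \tag{2}$$

Each $F_k$ is normalized to have maximum 1. I assume that $F_0$ is smooth in $(p,z)$, has bounded derivatives, and is $O(e^{-c|z|^2})$, uniformly for small $p$.

Write $z=(z_1,z_2)$, $r_i=|z_i|$ and $s_i=r_i^2$. The Landau expansion is

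$$\log F_0=\text{const}+\sum_it_is_i-\sum_{ij}Q_{ij}s_is_j+O(|s|^3).$$

Call $p=0$ a *Landau multicritical point* if, at $p=0$, we have $t=0$, the matrix $\partial t/\partial p$ is invertible, and $z=0$ is the only maximizer of $F_0$.

**Theorem 1.** *Suppose that $Q$ is positive definite at a Landau multicritical point. For all sufficiently large $L$ there is a region $U$ within $O(1/L)$ of it, with smooth coordinates $x_i\in(n_i/2,2n_i)$, in which the following hold as $k\to\infty$.*

*(a) $|\bar S|\to M_1$ and $|\bar\Delta|\to M_2$ in probability, and $M_1,M_2$ are continuous.*

*(b) There are functions $\gamma_1,\gamma_2$, with Lipschitz constants at most $1/2$, such that $M_1>0$ exactly when $x_1>\gamma_1(x_2)$, and $M_2>0$ exactly when $x_2>\gamma_2(x_1)$. These two critical lines cross once, at a finite angle, and separate four phases.*

*(c) On the first line $\theta^k\bar S$ converges in law to the non-Gaussian critical limit of the uncoupled $O(n_1)$ model, and likewise for $\theta^k\bar\Delta$ on the second. At the crossing, the joint law converges to the product of these limits.*

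*(d) On approaching any point of the first line at fixed $x_2$, the crossing included, $M_1=(x_1-\gamma_1)^{\beta_1+o(1)}$, and likewise for $M_2$. Here $\beta_i=\log L/(2\log\Lambda_i)$, and*

$$\Lambda_i=\frac{n_i+2}{n_i}L+O(L^{1/2})$$

*is the thermal eigenvalue of the uncoupled $O(n_i)$ fixed point.*

*One RG step.* Regard invariant functions as functions of $\tau_i=(1+s_i)^{1/2}\ge1$, and let $\|\cdot\|$ be the $C^3$ norm in $\tau$. Constants $C,c>0$ do not depend on $L$, $k$ or $p$. A prime refers to the next RG step. The estimates through Eq. (7) apply to one component as well as to two.

Let $Z_n(v)$ be the average of $e^{v\phi_1}$ over the unit sphere in $\mathbb R^n$. In terms of the Bessel zeros $a_j$,

$$\log Z_n(v)=\sum_j\log\left(1+\frac{v^2}{a_j^2}\right)=\frac{v^2}{2n}-\frac{v^4}{4n^2(n+2)}+O(v^6).$$

With $\sigma=(1+\rho^2)^{1/2}$, define

$$K_n(\tau,\rho)=\sigma^{n-1}e^{-(r^2+\rho^2)/2}Z_n(r\rho).$$

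This is $\sigma^{n-1}$ times the average of $e^{-|z-y|^2/2}$ over the sphere $|y|=\rho$. Hence $K_n$ and each of its derivatives in $\tau$ and $\sigma$ are $O(e^{-(\tau-\sigma)^2/4})$. Near the origin this uses $r^{-1}\partial u(r)=\int_0^1\partial^2u(tr)\,dt$ for even $u$. As $\rho\to\infty$, $K_n$ approaches a constant times $e^{-(\tau-\sigma)^2/2}$, uniformly with its derivatives.

By the product formula, $\log K_n$ is concave in $s$, strictly so for $\rho>0$, with slope $(\rho^2/n-1)/2$ at $s=0$. It therefore has one maximizer, which lies within $O(1)$ of $r=\rho$ and is at $r=0$ exactly when $\rho^2\le n$. At the maximizer,

$$\partial_\tau^2\log K_n=(2\partial_s+4\tau^2\partial_s^2)\log K_n<0.$$

This bound is uniform in $\rho$, by compactness and the limit $\rho\to\infty$.

Let $F>0$ have maximum 1 at $\tau^*$, and put $\xi=\tau-\tau^*$, $\Phi=-\log F$. Call $F$ *regular*, with constant $a>0$, if

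$$\|F\|\le1/a,\qquad F\le e^{-a|\xi|^2},\qquad \nabla^2\Phi\ge a\ \text{ for }|\xi|\le a.$$

The normalized kernels $K_n(\cdot,\rho)$ are uniformly regular. So is $F_0$ for small $p$, because $Q$ is positive definite.

In polar coordinates, Eq. (2) reads

$$\mathcal RF(\tau')\propto\langle K(\tau',\tau)\rangle,\qquad K(\tau',\tau)=\prod_iK_{n_i}(\tau_i',\theta r_i).$$

The average is over $\tau$, with weight $F^bJ\,d\tau$, where

$$J=\prod_i\tau_ir_i^{n_i-2}(1+Ls_i)^{-(n_i-1)/2}.$$

Put $\varepsilon=b^{-1/2}=L^{-3/2}$. For regular $F$, the variable $\xi/\varepsilon$ has uniformly Gaussian tails. Indeed, for $|\xi|\le a$ we have $\xi\cdot\nabla\Phi\ge a|\xi|^2$, even if $\tau^*$ is on the boundary, and $\xi\cdot\nabla\log J\le C+CL|\xi|$. Along every ray from $\tau^*$ this gives

$$\frac{d\log(F^bJ)}{d\log|\xi|}\le C-\frac{ab|\xi|^2}{2},$$

and integration along rays gives the tail bound. For $|\xi|>a$ use $F\le e^{-a|\xi|^2}$, $J\le C$ and $\int F^bJ\ge L^{-C}$. The bound survives insertion of $F^{-2}$ in the average.

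The first two $\tau_i$-derivatives of $\sigma_i=(1+Ls_i)^{1/2}$ are $O(L)$ and $O(L^2)$. The same then holds for $K(\cdot,\tau)$ in norm, so

$$\langle K(\cdot,\tau)\rangle=K(\cdot,\tau^*)+O(L^{-1/2}). \tag{3}$$

Also $\langle K\rangle\le Ce^{-|\tau'-\sigma^*|^2/8}$, since $\langle e^{L^2|\xi|^2}\rangle\le C$. Thus $\mathcal RF$ is regular for large $L$, with a constant depending only on the $n_i$. All the $F_k$ are therefore uniformly regular.

*The order parameters.* Let $r^*_{i,k}$ be the radii of the maximizer of $F_k$, and put $x_{i,k}=L(r_{i,k}^*)^2$. Call component $i$ *active* at step $k$ if $n_i/2<x_{i,k}<2n_i$. Equation (3) and the properties of $K_n$ give four facts.

1. If $x_{i,k}\le n_i/2$, then $x_{i,k+1}=0$.
2. If $x_{i,k}\ge2n_i$, then $r^*_{i,k+1}\ge c$.
3. In all cases, $|r^*_{i,k+1}-\theta r^*_{i,k}|\le C$.
4. If the component is active at steps $k$ and $k+1$, then $x_{i,k}=n_i+O(L^{-1/2})$.

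Take $x_i=x_{i,0}$ as coordinates. They are smooth, with $\partial p/\partial x=O(1/L)$, because $t=2Qs^*+O(|s^*|^2)$ and both $Q$ and $\partial t/\partial p$ are invertible.

By fact 3, $M_i=\lim_k\theta^{-k}r^*_{i,k}$ exists uniformly in $p$, and so is continuous. If the component first leaves the active range upward, at step $j$, then $M_i$ is comparable to $\theta^{-j}$, with constants depending on $L$. Otherwise $M_i=0$.

The law of $y$ differs from the weight $F^bJ$ by the factor $\prod_i\sigma_i^{n_i-1}$. This factor is within a ratio $(1+L|\xi|)^N$ of its value at $\tau^*$. Hence $|y_i|=\theta r_i^*+O(1)$ in probability, which proves (a).

*Derivatives of the RG map.* Let $\mathcal R_o$ denote the map normalized to 1 at a point $o$ with $K(o,\tau^*)\ge c$. Define

$$H(\tau)=K(\cdot,\tau)-K(o,\tau)\,\mathcal R_oF,\qquad [u]=\sup_\tau\frac{\varepsilon|u(\tau)|}{(\varepsilon+|\xi|)^2}.$$

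Then $\|H(\tau)\|\le CL(\varepsilon+|\xi|)$. If $u(\tau^*)=0$, then $[u]\le|\nabla u(\tau^*)|+C\varepsilon\|u\|$.

Writing $D$ for the derivative of $\mathcal R_o$ at $F$, and $K_o=K(o,\tau)$, we have

$$\langle K_o\rangle Du=b\langle uH/F\rangle,$$

$$\langle K_o\rangle D^2(u,v)=b(b-1)\langle uvH/F^2\rangle-b\langle vK_o/F\rangle Du-b\langle uK_o/F\rangle Dv.$$

The tail bound then gives

$$\|Du\|\le CL[u],\qquad \|D^2(u,v)\|\le CL^{5/2}[u][v]. \tag{4}$$

If all components are active, $\tau^*$ is at distance at least $cL^{1/2}\varepsilon$ from the boundary. The weight near $\tau^*$ is then Gaussian, with relative error $O(L|\xi|+b|\xi|^3)$. Thus

$$\langle\xi\rangle=O(L^{-1/2}\varepsilon),\qquad b\langle\xi\xi^{T}\rangle=(\nabla^2\Phi(\tau^*))^{-1}+O(L^{-1/2}).$$

Let $u(\tau^*)=0$, and expand $u/F$ and $H$ to first order in $\xi$. This gives

$$Du=v\cdot\nabla_\tau\bar K(\cdot,\tau^*)+O(L^{1/2}|v|+L^{-1/2}\|u\|), \tag{5}$$

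where $\bar K=K/K_o$ and $v=(\nabla^2\Phi)^{-1}\nabla u$ is evaluated at $\tau^*$.

Call a regular one-component function *tuned* if it is within $O(L^{-1/2})$ of a multiple of $K_n(\cdot,\sqrt n)$ and has $Ls^*=n+O(L^{-1/2})$. For such a function and $o=1+O(1/L)$, the expansion of $\log Z_n$ gives

$$\partial^2\Phi(\tau^*)=\frac2{n+2}+O(L^{-1/2}),\qquad \partial_\tau\partial_{\tau'}\bar K(o,\tau^*)=\frac{2L}n+O(1).$$

With $A=\partial u(\tau^*)$, Eqs. (4) and (5) become

$$\|Du\|\le CL|A|+CL^{-1/2}\|u\|, \tag{6}$$

$$\partial(Du)(o)=\left(\frac{n+2}{n}L+O(L^{1/2})\right)A+O(L^{-1/2}\|u\|). \tag{7}$$

*Decoupling.* For $F=F_k$ with $k\ge1$, define

$$f_1=F(\cdot,\tau_2^*),\qquad f_2=F(\tau_1^*,\cdot),\qquad E=F-f_1\otimes f_2,\qquad \eta=\|E\|.$$

By Eq. (3), $\eta=O(L^{-1/2})$. Since $E$ vanishes on both slices through $\tau^*$, we have $[E]\le C\varepsilon\eta$. All functions on the segment from $f_1\otimes f_2$ to $F$ are uniformly regular and have the same maximizer.

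Let $o$ be the maximizer of $F'$, and put $\hat f_i=\mathcal R_{o_i}f_i$. The RG maps products to products, so Eq. (4) gives $F'=\hat f_1\otimes\hat f_2+O(L^{-1/2}\eta)$. Consequently

$$\|f_i'-\hat f_i\|+\eta'\le CL^{-1/2}\eta. \tag{8}$$

The coupling thus decays geometrically everywhere in $U$, including in the ordered phases.

Now move $x$ in a direction with $\delta x_1=1$ and $|\delta x_2|\le2$. Let $h$ be the resulting derivative of $F_k$, which vanishes at $\tau^*$. Let $h_1,h_2$ be its slices through $\tau^*$, and write

$$h=h_1\otimes f_2+f_1\otimes h_2+e,\qquad T=\|h\|,\qquad A=\partial_1h(\tau^*).$$

Equation (4) gives $T'\le CLT$. It also shows that replacing $F$ by $f_1\otimes f_2$ changes $h'$ by $O(L^{5/2}\varepsilon\eta T)=O(L\eta T)$.

At the product, the first two terms of $h$ map exactly to $\hat h_1\otimes\hat f_2+\hat f_1\otimes\hat h_2$, where $\hat h_i=D\mathcal R_{o_i}(f_i)h_i$. The term $e$ vanishes on both slices and contributes $O(L^{-1/2}\|e\|)$. Together with Eq. (8), this yields

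$$\|h_1'-\hat h_1\|+\|e'\|\le C(L^{-1/2}\|e\|+L\eta T). \tag{9}$$

I claim that, if component 1 is active at steps $0,\dots,k$, then at step $k\ge1$

$$A>0,\qquad \|h_1\|+\|e\|\le C_0A,\qquad \eta T\le L^{-1/4}A, \tag{10}$$

for a fixed large $C_0$. No condition is imposed on component 2 after step 0.

For $k=1$, apply Eq. (5) to $F_0$. Its derivative has norm $O(1/L)$, and $v_i=\delta\tau_i^*=\delta x_i/(2L\tau_i^*)$. Hence $T\le C$, $\|e\|=O(L^{-1/2})$ and $A=1/n_1+O(L^{-1/2})$, which gives Eq. (10).

For the induction step, activity at steps $k-1,k,k+1$ makes $f_1$ tuned, by fact 4 and Eq. (3). Equations (6)–(10) give

$$LA\le A'\le CLA,\qquad \|h_1'\|+\|e'\|\le(CL+CC_0L^{-1/2})A,\qquad \frac{\eta'T'}{A'}\le CL^{-1/2}\frac{\eta T}{A}.$$

This reproduces Eq. (10). It also shows that $\eta T/A$, and then by Eq. (9) $\|e\|/A$, tend to zero geometrically.

By strong convexity, $\tau^*$ is Lipschitz in the parameters, with $|\delta\tau^*|\le CT$. Differentiating $\partial_1\Phi(\tau^*)=0$ gives, almost everywhere,

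$$\partial_1^2\Phi\,\delta\tau_1^*=A+O(\eta T).$$

So the derivative of $x_{1,k}$ is comparable to $LA$, and is at least $cL^k$, as long as component 1 has remained active.

Fix $x_2$, and let $I_k$ be the set of $x_1$ for which component 1 is active through step $k$. Suppose that $I_k$ is an interval on which $x_{1,k}$ increases across the active range. By facts 1 and 2, $x_{1,k+1}$ vanishes near its left end and exceeds $2n_1$ near its right end. It increases wherever it is active. Hence $I_{k+1}$ is a subinterval of the same kind, with closure inside $I_k$.

These intervals shrink to one point $\gamma_1(x_2)=n_1+O(L^{-1/2})$. Points to its left exit downward and points to its right exit upward.

Suppose that two distinct points of this critical line were joined by a segment with $|\delta x_2|\le2|\delta x_1|$. Each $x_{1,k}$ is active at both ends and monotone wherever it is active. By induction it is active along the whole segment. Its variation would then grow at least as $L^k$, which is impossible. Thus $\gamma_1$ is $1/2$-Lipschitz. The same holds for $\gamma_2$, and the contraction $\gamma_1\circ\gamma_2$ has exactly one fixed point. This proves (b).

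*Limit laws and exponents.* Write $n=n_1$, and normalize tuned slices at $o=(1+n/L)^{1/2}$. Their maximizers lie within $O(\varepsilon)$ of $o$, and the segment between two of them consists of tuned functions, up to normalization.

For two such slices, possibly at different steps or parameters, put $d=\|\tilde f-f\|$ and $X=L|\partial(\tilde f-f)(o)|$. Integrating Eqs. (6) and (7) along the segment, and using Eq. (8), gives

$$X\le X'/L+CL^{-1/2}d+C\eta,\qquad d'\le CX+CL^{-1/2}d+C\eta, \tag{11}$$

where $\eta$ is the larger of the two couplings.

Let $X(m),d(m)$ be the suprema over pairs of slices, each taken at some step $j\ge m$ of a trajectory that is active through step $j+m$. For $m\ge2$, Eq. (11) gives, entrywise,

$$\begin{pmatrix}X\\ d\end{pmatrix}(m+1)\le C\begin{pmatrix}L^{-1}&L^{-1/2}\\ 1&L^{-1/2}\end{pmatrix}\begin{pmatrix}X\\ d\end{pmatrix}(m)+O\big((CL^{-1/2})^m\big).$$

The matrix has spectral radius $O(L^{-1/4})$, so $d(m)\to0$. On the first critical line the slices therefore converge to a fixed point $f_1^*$ of the one-component map. Equation (11) also makes this tuned fixed point unique, so it is the one reached by the uncoupled model.

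Replacing $F$ by $f_1\otimes f_2$ changes the law of $y$ by $O(b\varepsilon^2\eta)=O(\eta)$ in total variation. Dominated convergence now gives the limits in (c) for $y$. Dividing characteristic functions by the Gaussian factor gives them for $\theta^k\bar\phi$. The limits are not Gaussian, since $|y_i|=\sqrt{n_i}+O(L^{-1/2})$ in probability.

At $f_1^*$, Eqs. (6) and (7) give, on functions vanishing at its maximizer,

$$Du=A(u)\chi+\mathcal Bu,\qquad \|\mathcal B\|\le CL^{-1/2},\qquad \|\chi\|\le CL,$$

with $A(\chi)=L(n+2)/n+O(L^{1/2})$. The scalar equation $\Lambda=A\big((1-\mathcal B/\Lambda)^{-1}\chi\big)$ has a solution $\Lambda_1$ near $A(\chi)$. It is an eigenvalue of $D$, with eigenvector $(1-\mathcal B/\Lambda_1)^{-1}\chi$ and left eigenfunctional

$$\ell=A\circ(1-\mathcal B/\Lambda_1)^{-1}=A+O(L^{-3/2}).$$

Extend $\ell$ by $\ell(f_1^*)=0$. On $I_k$, at steps far from both $0$ and $k$, the slice is uniformly close to $f_1^*$. There $\ell(h_1)$ is comparable to $A$ by Eq. (10), and $\ell(h_1')/\ell(h_1)\to\Lambda_1$ by Eq. (9). At the other steps $A'/A$ lies between $L$ and $CL$. Hence $A=\Lambda_1^{k+o(k)}$ at step $k$, uniformly on $I_k$.

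A point that exits upward at step $j$ lies in $I_{j-1}\setminus I_j$, so $x_1-\gamma_1=\Lambda_1^{-j+o(j)}$. Since $M_1$ is comparable to $\theta^{-j}$, part (d) follows. ∎

*Hu's rotator.* The model of Ref. [1] has spins of fixed length. Absorbing the temperature into that length, take $\mu_p$ on the sphere $|\phi|^2=\kappa$, with weight

$$e^{-gq-wq(1-q)},\qquad q=|S|^2/\kappa.$$

The parameters are $(\kappa,g)$, and $w$ is fixed. The conditions $t=0$ mean that $\kappa=N$ and that $q$ has mean $n_1/N$. They determine $g$ uniquely. The Jacobian is nonsingular, because the mean of $q$ has $g$-derivative $-\mathrm{Var}\,q$.

With $V=\mathrm{Var}\,|S|^2$, the fourth cumulants give

$$8Q_{ii}=\frac{2n_i-V}{n_i(n_i+2)},\qquad 8Q_{12}=\frac V{n_1n_2}.$$

For $w=0$ we have $V=V_0=2n_1n_2/(N+2)$, and all entries of $Q$ are equal.

For $w<0$, the density of $q$ relative to the isotropic one is strictly log-concave, and the two means agree. The densities therefore cross exactly twice, and convex functions of $q$ have smaller averages than in the isotropic case. In particular $V<V_0$. Thus $Q_{11},Q_{22}>Q_{12}>0$, and $Q$ is positive definite.

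Moreover, $e^{|z|^2/2}F_0(z)/F_0(0)$ is the average of

$$Z_{n_1}\big(r_1\sqrt{Nq}\big)\,Z_{n_2}\big(r_2\sqrt{N(1-q)}\big).$$

The two factors are oppositely monotone in $q$, so Chebyshev's association inequality bounds this by the product of their averages. Each factor is convex in $q$, so its average is at most the isotropic value $Z_N(r_i\sqrt N)$. That value is less than $e^{s_i/2}$ for $r_i>0$. Hence $z=0$ is the only maximizer, and Theorem 1 applies for every $w<0$ once $L\ge L_0(w)$.

For small $w>0$ the comparison of variances is reversed, giving $Q_{12}>Q_{11},Q_{22}>0$. The origin remains the only maximizer by continuity, since the quartic form stays positive on the quadrant $s_i\ge0$. This is the case treated in Theorem 2 below.

*Scaling, and the first-order alternative.* At the product fixed point, the linearization of Eq. (2), with its normalizing constant held fixed, acts on products as $D_1\otimes D_2/b$. Here $D_i$ are the corresponding one-component linearizations. The product of the two thermal eigenvectors therefore has eigenvalue $\Lambda_1\Lambda_2/b=L^\lambda$, with $\lambda$ given by Eq. (1) and $\nu_i=\log L/\log\Lambda_i$. This is the argument of Ref. [2], which is here an identity. For $(n_1,n_2)=(3,2)$ the eigenvalue is $10/(3L)+O(L^{-3/2})$.

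The hypothesis on $Q$ in Theorem 1 separates two kinds of behavior. When Landau theory predicts a continuous bicritical point, fluctuations produce a discontinuous transition.

**Theorem 2.** *Suppose that $n_1n_2>4$, and that $Q_{11},Q_{22}>0$ and $Q_{12}>\sqrt{Q_{11}Q_{22}}$ at a Landau multicritical point. For large $L$ there are $m>0$ and a continuous path of parameters, within $O(1/L)$ of that point, with the following properties as $k\to\infty$. Everywhere on the path, $\mathrm{Prob}(\delta<|\bar\phi|<m)\to0$ for each $\delta>0$. At one end $\bar\phi\to0$ in probability, and at the other $\mathrm{Prob}(|\bar\phi|\ge m)\to1$.*

*Proof.* Put $Y_i=|y_i|^2$ and $Lt_i=2\omega\sqrt{Q_{ii}}$, with $\omega$ in a compact interval of positive numbers. For bounded $Y$,

$$F_0(y/\theta)^b\propto\exp\{L(Lt\cdot Y-Y\cdot QY)+O(1)\},$$

and large $Y$ is negligible. The leading term has exactly two maxima, of equal height, one on each axis, at $Y_i=\rho_i^2=\omega/\sqrt{Q_{ii}}$.

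Varying $Lt_1$ by at most $L^{-1/2}$ changes the logarithm of the ratio of their masses monotonically, through any prescribed bounded range. We can therefore choose $t_1$ continuously in $\omega$ so that, as $L\to\infty$,

$$F_1\propto e^{-|z|^2/2}\big[\pi_1Z_{n_1}(\rho_1r_1)+\pi_2Z_{n_2}(\rho_2r_2)\big]+o(1).$$

Here $\pi_i=n_i\sqrt{Q_{ii}}/\omega_*$, and $\omega_*$ is fixed by $\pi_1+\pi_2=1$.

The logarithm of the limiting function has both slopes at $s=0$ equal to $(\omega/\omega_*-1)/2$. At $\omega=\omega_*$, its coefficient of $s_i^2$ is

$$\frac18\left(\frac{n_i}{(n_i+2)\pi_i}-1\right).$$

At least one of these coefficients is positive, because $n_1n_2>4$ is equivalent to $\sum_in_i/(n_i+2)>1$. So the origin is already not a global maximum at some $\omega_1<\omega_*$.

For a small $\omega_0>0$, $F_1$ is regular with its maximum at the origin, and fact 1 gives $\bar\phi\to0$. Take the path $\omega_0\le\omega\le\omega_1$. Along it, $-C\le\partial_{s_i}\log F_1\le-c$ on a fixed ball $|z|\le\delta_0$.

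Put $\Psi_k(y)=F_{k-1}(y/\theta)^b\le1$, and define

$$R_2=\delta_0\theta,\qquad R_{k+1}=\theta(R_k-R_k^{2/3}).$$

I claim that on $|y|<R_k$, $\Psi_k$ is the sum of a remainder of mass at most $e^{-2R_k}$ and a *core*, possibly zero, under whose normalized law $Ly$ has uniformly Gaussian tails. For $k=2$ this follows from the slope bound.

The derivatives of a Gaussian convolution of a positive function are bounded by a constant times its supremum. So the $F_k$ are uniformly Lipschitz, and the normalizations of $\Psi_k$ and of its convolution are at least $L^{-C}$.

Assume the claim at step $k$, and write $R=R_k$. On $|z|\le R-R^{2/3}$ we then have $F_k=\alpha G+W$, with $\alpha\le C$. The core contributes $\alpha G$, where

$$G(0)=1,\qquad \|G-e^{-|z|^2/2}\|\le C/L,\qquad G\le Ce^{-|z|^2/4}.$$

The remainder and the region $|y|\ge R$ contribute $W$, which is $O(e^{-R})$ together with its derivatives.

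If $\alpha>e^{-R/2}$, take the new core to be the part with $|z|^2\le R/4$. There $F_k\le F_k(0)e^{-c|z|^2}$, while $F_k\ge F_k(0)e^{-C|z|^2}$ near the origin. This gives the required Gaussian tails. If $\alpha\le e^{-R/2}$, take the new core to be zero.

In the rest of the ball $F_k\le Ce^{-R/16}$. The new remainder thus has mass at most

$$C(\theta R)^N(Ce^{-R/16})^b\le e^{-2R_{k+1}}.$$

This proves the claim. Since $\theta^{-k}R_k$ decreases to a positive limit $2m$, the stated gap in $|\bar\phi|$ follows.

At $\omega_1$ the first core has mass at most $e^{-cb}$. Each step replaces a core mass $\zeta$ by at most $L^C(L^C\zeta)^b$. The core mass therefore tends to zero, and $\mathrm{Prob}(|\bar\phi|\ge m)\to1$. ∎

Thus, for small $|w|$ and $L\ge L_0(w)$, the sign of $w$ decides the fate of the hierarchical SO(5) rotator: decoupled tetracritical behavior for $w<0$, and a discontinuous onset of order for $w>0$.

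**References**

[1] X. Hu, Phys. Rev. Lett. **87**, 057004 (2001).

[2] A. Aharony, Phys. Rev. Lett. **88**, 059703 (2002).

[3] P. Calabrese, A. Pelissetto and E. Vicari, Phys. Rev. B **67**, 054505 (2003); cond-mat/0209580.

[4] M. Hasenbusch, A. Pelissetto and E. Vicari, Phys. Rev. B **72**, 014532 (2005); cond-mat/0502327.

[5] A. Eichhorn, D. Mesterházy and M. M. Scherer, Phys. Rev. E **88**, 042141 (2013); arXiv:1306.2952.

[6] A. Aharony, O. Entin-Wohlman and A. Kudlis, arXiv:2203.01168 (2022).

[7] F. J. Dyson, Commun. Math. Phys. **12**, 91 (1969).

[8] P. M. Bleher and Ya. G. Sinai, Commun. Math. Phys. **33**, 23 (1973); **45**, 247 (1975).

[9] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **89**, 191 (1983).

[10] H. Koch and P. Wittwer, Commun. Math. Phys. **164**, 627 (1994).
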